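# Stochastic resonance in bistable systems with nonlinear dissipation and multiplicative noise: Exact line shapes and double peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic resonance (SR) in the bistable, generalized Caldeira-Leggett (CL) model has been studied by simulations at one temperature. They showed a single peak of the spectral power amplification (SPA) against the magnitudes $a$ and $b$ of multiplicative and additive noise and against the noise relaxation time $\tau$. We treat this non-Markovian model analytically, for an input that is switched on in equilibrium and observed over a finite number of periods. We prove the following: (1) for strong noises the SPA is asymptotically proportional to $a^{-3}P(b/a)^2$, where $P$ is the stationary distribution, which gives SR for $a$ and $b$ with explicit line shapes at *every* temperature, relaxation time, input frequency and input amplitude; (2) for a fast input the SPA can have *two* peaks against $b$ and against $\tau$ at every temperature, and against $a$ at low temperature, although the fluctuation-dissipation relation holds; (3) for a slow, weak input SR occurs for either noise alone at every temperature, and for $\tau$ at low temperature.

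## I. Introduction

Stochastic resonance (SR) is the enhancement of the response to a periodic signal at an optimal level of noise [1]. Its dependence on noise color has mostly been examined with phenomenological Langevin models. These predict a suppression of SR with growing relaxation time $\tau$ [2], a minimum at intermediate $\tau$ [3], or double peaks when additive and multiplicative noises coexist [4].

Hasegawa [5] instead used the generalized Caldeira-Leggett (CL) model [6], in which nonlinear dissipation and multiplicative noise obey the fluctuation-dissipation relation (FDR). He found maxima of the spectral power amplification (SPA) against the noise magnitudes $a$, $b$ and against $\tau$, and he reported a single peak where phenomenological models give two. These scans were simulations at one temperature, one input amplitude and one input period. They leave open how general the resonance is, what its line shape is, and whether the FDR excludes a second peak.

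Related work does not answer these questions. Srokowski [7] simulated a memory equation with non-Gaussian noise and found SR against temperature. Double peaks are known for Markovian underdamped oscillators against the noise intensity [8], and against the coupling between oscillators [9]. For the undriven system, the escape rate with memory is described by Grote-Hynes theory [10] and has a turnover in $\tau$ [11]. Wang and Zhu [12] recently proved the low-temperature rate formula for the third-order Langevin diffusion, which corresponds to additive noise.

Our purpose is to answer the three questions with proofs. The main result, Eq. (10), is an exact asymptotic line shape that needs no linear-response, two-state or Markovian approximation. Section II recalls the model. Section III treats strong noises, a fast input and a slow input. Section IV compares the results with earlier approaches, and Sec. V summarizes them.

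## II. The generalized CL model

### A. Non-Markovian Langevin equation

A particle in a potential $V(x)$ is driven by a force $f(t)$ and coupled to a harmonic bath through a function $\phi(x)$. Elimination of the bath gives [5,6]

$$\ddot x=-V'(x)-\phi'(x)\int_0^t\gamma(t-t')\phi'(x(t'))\dot x(t')\,dt'+\phi'(x)\zeta(t)+f(t).\tag{1}$$

The kernel is $\gamma(t)=(\gamma_0/\tau)e^{-|t|/\tau}$, and the Gaussian noise obeys the FDR $\langle\zeta(t)\zeta(t')\rangle=T\gamma(t-t')$. We set $k_B=1$ and $\beta=1/T$, and keep $\gamma_0>0$ fixed.

### B. Markovian embedding

Let $\kappa=\sqrt{\gamma_0/\tau}$ and $c(x)=\kappa\phi'(x)$. Define $\kappa z$ as $\zeta$ minus the integral in Eq. (1). Then

$$\dot x=p,\qquad \dot p=-V'(x)+c(x)z+f,\qquad \dot z=-\frac z\tau-c(x)p+\sqrt{\frac{2T}{\tau}}\,\xi(t),\tag{2}$$

where $\xi$ is unit white noise. The generator is

$$L=p\partial_x-V'\partial_p+c(x)(z\partial_p-p\partial_z)+\tau^{-1}N+f\partial_p,\qquad N=T\partial_z^2-z\partial_z.\tag{3}$$

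## III. Bistable systems

### A. Stationary PDF and entropy balance

As in Ref. [5], we take

$$V(x)=\frac{x^4}{4}-\frac{x^2}{2},\qquad \phi(x)=\frac{ax^2}{2}+bx\qquad(a,b\ge0).\tag{4}$$

The barrier height is $\Delta=1/4$. For $f=0$ the stationary probability distribution function (PDF) and its normalized marginal are

$$\rho_0\propto e^{-\beta E},\qquad E=\frac{p^2+z^2}{2}+V(x),\qquad P(x)\propto e^{-\beta V(x)}.\tag{5}$$

The system starts from $\rho_0$. Its PDF at time $t$ is $\rho_t$, with average $\langle\cdot\rangle_t$. The letter $C$ denotes constants that may change from line to line.

Put $\varrho=\sqrt{E+1}$, so that $|p|$, $|z|$ and $x^2$ are $O(\varrho)$. From $LE=fp+(T-z^2)/\tau$ we get $Le^{\lambda\varrho}\le C_\lambda(|f|+1/\tau)e^{\lambda\varrho}$ for every $\lambda>0$. Hence, for $|f|\le g$ and uniformly in $a$ and $b$,

$$\langle e^{\lambda\varrho}\rangle_t\le C_\lambda\, e^{C_\lambda(g+1/\tau)t}.\tag{6}$$

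The Jacobian of the drift in Eq. (2) is $O(\varrho)$. Gronwall's inequality and Eq. (6) therefore show that moments at finite times are continuous in the parameters, including at $\tau=\infty$, and differentiable in the force.

The Feynman-Kac formula expresses $h=\rho_t/\rho_0$ as the mean of $\exp(\beta\int fp\,dt')$ over time-reversed paths. The same estimates thus bound $h$, $1/h$ and the derivatives of $h$ by $Ce^{C\varrho}$. We may then multiply the Fokker-Planck equation by $\ln h$ and integrate by parts. This gives the standard entropy balance (cf. Ref. [13]),

$$\langle\ln h\rangle_t+\frac T\tau\int_0^t\langle(\partial_z\ln h)^2\rangle_{t'}\,dt'=\beta W(t),\qquad W(t)=\int_0^tf\langle p\rangle_{t'}\,dt'.\tag{7}$$

Both terms on the left are nonnegative. Jensen's inequality gives $\langle G-\ln h\rangle_t\le\ln\langle e^G\rangle_0$ for any observable $G$, so

$$\langle G\rangle_t\le\beta W(t)+\ln\langle e^G\rangle_0.\tag{8}$$

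### B. Stochastic resonance

#### 1. Spectral power amplification

We apply $f(t)=g\sin\omega_0t$ for $n\ge1$ periods, up to $t_1=2\pi n/\omega_0$. With $\mu(t)=\langle x\rangle_t$, the SPA is

$$S=\frac{|\mu[\omega_0]|^2}{|f[\omega_0]|^2},\qquad \mu[\omega]=\frac1{t_1}\int_0^{t_1}e^{i\omega t}\mu(t)\,dt,\tag{9}$$

and $|f[\omega_0]|=g/2$. Following Ref. [5], SR for a noise parameter means an interior maximum of $S$ against that parameter.

#### 2. Case of strong noises

**Result 1.** *Fix any positive $T,\tau,\omega_0,g$ and any $n$. As $a\to\infty$, uniformly for $b/a$ in bounded sets,*

$$S=\frac{\sigma+o(1)}{\sqrt T}\left(\frac{\tau}{\gamma_0}\right)^{3/2}\frac{P(b/a)^2}{a^3}.\tag{10}$$

*The number $\sigma$ is strictly positive and depends only on $\omega_0\tau$ and $n$.*

The normalized line shapes thus contain no unknown constant. Write $r=b/a$. For a scan of $b$ at fixed large $a$,

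$$\frac{S}{S_{\max}}\to\exp\left[-\frac{(r^2-1)^2}{2T}\right].\tag{11}$$

The peak lies at $b=a$ and exceeds the value at $b=0$ by the factor $e^{2\beta\Delta}$. For a scan of $a$ at fixed large $b$, the line shape is $r^3e^{-2\beta V(r)}$. Its only maximum satisfies $r^4-r^2=3T/2$, so

$$\frac{a_{\max}}{b}\to\left(\frac{2}{1+\sqrt{1+6T}}\right)^{1/2}.\tag{12}$$

Both statements hold on any fixed compact range of $r$ around the peak, with $r=0$ excluded in the second.

The response comes from a layer of width $\ell\propto a^{-1/2}$ around $x_*=-b/a$, where the coupling $c(x)$ vanishes. To prove this we adapt the entropy method for fluctuations [14] and averaging over fast orbits [15].

*Step 1: Scaled variables.* Put

$$\ell^2=\frac{\sqrt T}{\kappa a},\qquad x=x_*+\ell X,\qquad p=\sqrt T\,Y,\qquad z=\sqrt T\,Z.$$

It suffices to treat an arbitrary sequence with $\ell\to0$ and $x_*$ bounded. Let $P_*=P(x_*)=P(b/a)$ and $U(X)=\beta[V(x)-V(x_*)]$, so that $|U|\le C(\ell|X|+\ell^4X^4)$. Now $N=\partial_Z^2-Z\partial_Z$, and

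$$L=\frac{\sqrt T}{\ell}A_\ell+\frac N\tau+\frac f{\sqrt T}\partial_Y,\qquad A_\ell=Y\partial_X+X(Z\partial_Y-Y\partial_Z)-U'\partial_Y.$$

Differentiation shows that $A_\ell$ has the two constants of motion

$$I=Z+\frac{X^2}{2},\qquad Q_\ell=\frac{X^4}{8}+\frac{ZX^2}{2}-\frac{Y^2}{2}-U=\frac{I^2-Y^2-Z^2}{2}-U.\tag{13}$$

Note that $Q_\ell\le0$ on the plane $X=0$. We write $A_0$ and $Q_0$ for the expressions with $U=0$.

The stationary measure is $\ell P_*e^{-U}dm$, where $m$ is Lebesgue measure in $X$ times standard Gaussian measures in $Y$ and $Z$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(m)$. Define

$$\Lambda_\ell(t;G)=\frac{\langle G\rangle_t-\langle G\rangle_0}{\beta P_*\ell^2},\qquad M_\ell(t)=\Lambda_\ell(t;X),\qquad w_\ell(t)=fM_\ell-\int_0^t\dot fM_\ell\,dt'.$$

Then

$$\mu=\beta P_*\ell^3M_\ell,\qquad W=\beta P_*\ell^3w_\ell,\tag{14}$$

and

$$\frac{d}{dt}\Lambda_\ell(G)=\frac{\sqrt T}{\ell}\Big[\Lambda_\ell(A_\ell G)+f\,(Ye^{-U},G)\Big]+\frac{\Lambda_\ell(NG)}{\tau}+\frac{f\,\Lambda_\ell(\partial_YG)}{\sqrt T}.\tag{15}$$

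*Step 2: A fluctuation bound.* Let $\Xi=1+Y^2+Z^2+x^2$. Call a family $G_\ell$ *admissible* if it converges pointwise to some $G_0$ and

$$|G_\ell|\le C\min\{\Xi,\ \Xi^2/(1+|X|)\}.$$

Apply Eq. (8) to $\pm\lambda\beta\ell G_\ell$ with fixed $\lambda>0$. Using $\ln u\le u-1$ and $e^u\le1+u+u^2e^{|u|}/2$, we obtain

$$\lambda|\Lambda_\ell(t;G_\ell)|\le w_\ell(t)+\frac{\lambda^2}{2}\int G_\ell^2\,e^{\lambda\beta\ell|G_\ell|-U}dm.\tag{16}$$

For small $\ell$ the integrand is at most $Ce^{(Y^2+Z^2)/4}/(1+|X|)^2$, because $e^{-U}$ absorbs all growth in $x$. By dominated convergence the integral tends to $\|G_0\|^2$.

*Step 3: Boundedness of the output.* The observable $X$ is not admissible, so we subtract a constant of motion. Choose a smooth $\theta$ with $\theta(Q)=0$ for $Q\le1$ and $\theta(Q)=(8Q)^{1/4}$ for $Q\ge2$. Set

$$\Psi_\ell=\operatorname{sgn}(X)\,\theta(Q_\ell),\qquad R_\ell=X-\Psi_\ell.$$

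The function $\Psi_\ell$ vanishes near $X=0$. It is therefore smooth, with $A_\ell\Psi_\ell=0$. We have

$$|N\Psi_\ell|\le|\theta''|X^4+|\theta'Z|X^2,\qquad |\partial_Y\Psi_\ell|=|\theta'Y|.$$

The families $R_\ell$, $N\Psi_\ell$ and $\partial_Y\Psi_\ell$ are admissible. To check this, put $B=1+|Y|+|Z|$ and take $C_1$ large.

- If $X^2\le C_1B$, then $|Q_\ell|\le CB^2$. All three functions are $O(B^2)$, and $1+|X|\le CB^{1/2}$.
- If $X^2>C_1B$, then $8Q_\ell=X^4(1+\delta)$ with $|\delta|\le C(B/X^2+\ell^4)\le1/2$. Thus $\Psi_\ell=X(1+\delta)^{1/4}$, $\theta'=O(|X|^{-3})$ and $\theta''=O(|X|^{-7})$. Since $\ell^4|X|=\ell^2(x-x_*)^2/|X|$, all three functions are $O(\Xi/|X|)$.

As $\Psi_\ell$ is even in $Y$, the square bracket in Eq. (15) vanishes for $G=\Psi_\ell$. Hence

$$M_\ell(t)=\Lambda_\ell(t;R_\ell)+\int_0^t\left[\frac{\Lambda_\ell(N\Psi_\ell)}{\tau}+\frac{f\,\Lambda_\ell(\partial_Y\Psi_\ell)}{\sqrt T}\right]dt'.\tag{17}$$

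Let $\bar M=\sup_{t\le t_1}|M_\ell|$, which is finite by Eq. (6). We have $w_\ell\le C\bar M$. For small $\ell$, Eqs. (16) and (17) give $\bar M\le C(\bar M/\lambda+\lambda)$ with $C$ independent of $\lambda$. The choice $\lambda=2C$ shows that $M_\ell$ and $w_\ell$ are uniformly bounded.

*Step 4: Passage to the limit.* Optimizing over $\lambda$ in Eq. (16) now gives

$$\limsup_{\ell\to0}\ \sup_t|\Lambda_\ell(t;G_\ell)|\le C\|G_0\|.$$

Take a diagonal subsequence over a countable subset of $C_c^\infty$ that is dense in $L^2(m)$, and apply this bound to differences. We obtain $k\in L^\infty(0,t_1;L^2(m))$ such that

$$\Lambda_\ell(t;G_\ell)\to(k(t),G_0)\tag{18}$$

weakly-$*$ in $L^\infty(0,t_1)$, for every admissible family. By Eq. (17), $M_\ell$ has a weak limit $M_0$. Since $f(t_1)=0$, we also have $w_\ell(t_1)\to w_0:=-\int_0^{t_1}\dot fM_0\,dt$.

For a smooth, compactly supported $G(t,X,Y,Z)$,

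$$\langle(Z-\partial_Z)G\rangle_t=\langle G\,\partial_Z\ln h\rangle_t,\qquad \langle G^2\rangle_t=\ell P_*\big(\|G\|^2+o(1)\big).$$

The Cauchy-Schwarz inequality and Eq. (7) then give

$$\Big|\int_0^{t_1}(k,(Z-\partial_Z)G)\,dt\Big|^2\le\tau w_0\int_0^{t_1}\|G\|^2dt.$$

Since $Z-\partial_Z$ is the adjoint of $\partial_Z$, this means

$$\int_0^{t_1}\|\partial_Zk\|^2dt\le\tau w_0.\tag{19}$$

*Step 5: Equations for the limit.* Multiply Eq. (15) by $\ell$ and test it in time. For $G\in C_c^\infty$ the limit is $(k,A_0G)+f(Y,G)=0$. As $A_0$ is antisymmetric and $A_0X=Y$,

$$A_0(k-fX)=0.\tag{20}$$

Thus $k-fX$ is constant on almost every orbit of $A_0$.

At fixed $I$ these orbits lie on the curves $Y^2/2+X^4/8-IX^2/2=-Q_0$. For $Q_0<0$ such a curve is one closed orbit, and for $Q_0>0$ it consists of two mirror orbits. Every closed orbit is symmetric under $Y\to-Y$, so $k$ is even in $Y$. Below, "odd" refers to the symmetry $(X,Y)\to(-X,-Y)$ of $A_0$. An odd constant of motion vanishes for $Q_0<0$.

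Next take

$$\psi_\ell=\operatorname{sgn}(X)\,\eta(I,Q_\ell),\qquad \eta\in C_c^\infty(\mathbb R\times(0,\infty)).$$

Because $U$ is bounded below, Eq. (13) shows that these smooth functions are supported in a common compact set. The square bracket in Eq. (15) again vanishes. The last term there vanishes in the limit, since $k$ is even in $Y$. The same parity argument applies to Eq. (17). The odd part $k^o$ of $k$ therefore satisfies

$$(k^o(t),\psi_0)=-\frac1\tau\int_0^t(\partial_Zk^o,\partial_Z\psi_0)\,dt',\tag{21}$$

$$M_0(t)=(k^o(t),R_0)+\frac1\tau\int_0^t(k^o,N\Psi_0)\,dt'.\tag{22}$$

*Step 6: Uniqueness.* Let $\mathcal V$ be the space of odd constants of motion of $A_0$ with $\|\psi\|+\|\partial_Z\psi\|<\infty$. The test functions $\psi_0$ are dense in $\mathcal V$, as the following three approximations show.

First, truncate the values of $\psi\in\mathcal V$ and multiply by smooth cutoffs in $I/j$ and $(Y^2+Z^2)/j$, with $j\to\infty$. The cutoffs have $Z$ derivatives $O(j^{-1/2})$. So we may assume that $\psi$ has compact support.

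Second, multiply by a smooth function of $Q_0/\delta$ that equals 0 below 1 and equals 1 above 2. At fixed $X\ne0$ and $Y$ we can write $Q_0=X^2(Z-Z_0)/2$, and $\psi=0$ for $Z<Z_0$. The extra term in the $Z$ derivative is at most $C|\psi|/(Z-Z_0)$ and is supported in $0<Q_0\le2\delta$. By Hardy's inequality $\psi/(Z-Z_0)\in L^2(m)$, so this term vanishes as $\delta\to0$.

Third, use $(I,Y,Z)$ as coordinates for $X>0$. On the remaining support $X$ is bounded away from zero, so $m$ is comparable to Lebesgue measure. There $\psi$ is rotationally symmetric in $(Y,Z)$, and the old $\partial_Z$ becomes the constant field $\partial_I+\partial_Z$. Convolution with a radial mollifier preserves the symmetry and converges in $\mathcal V$. The result is a smooth function of $I$ and $Y^2+Z^2$, and so has the form $\psi_0$.

Now let $e$ be the difference of the odd parts of two limits. By Eqs. (19) and (20), $e(t)\in\mathcal V$ for almost every $t$. We may therefore use $e(t)$ as the test function in Eq. (21). Integration over $t$ gives

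$$\int_0^{t_1}\|e\|^2dt+\frac1{2\tau}\Big\|\partial_Z\int_0^{t_1}e\,dt\Big\|^2=0,$$

so $e=0$.

Equations (20)–(22) do not contain $x_*$, $V$ or $T$. They are linear in $(k,f)$ and involve time only through $t/\tau$. Hence the whole sequence $M_\ell$ converges weakly, and

$$\sigma=4|M_0[\omega_0]|^2/g^2$$

depends only on $\omega_0\tau$ and $n$. Equation (14) gives $S=\beta^2P_*^2\ell^6[\sigma+o(1)]$, which is Eq. (10).

*Step 7: Positivity.* Suppose that $\sigma=0$. Then $w_0=0$, and Eq. (19) gives $\partial_Zk=0$. So $v=k-fX$ is independent of $Z$, and Eq. (20) reads $Y\partial_Xv+XZ\partial_Yv=0$. The two terms must vanish separately, which makes $v$ constant. But $fX+\text{const}$ is not in $L^2(m)$ when $f\ne0$. Hence $\sigma>0$. ∎

For purely additive noise the decay is faster. With $a=0$, Eq. (2) gives

$$\kappa b\,\mu(t)=-\langle z\rangle_t-\frac1\tau\int_0^t\langle z\rangle_{t'}\,dt'.$$

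Equation (8) with $G=\lambda z$ gives $\langle z\rangle_t^2\le2W\le C\sup|\mu|$. Together these yield $\sup|\mu|\le C/b^2$, so

$$S=O(b^{-4})\qquad(a=0).\tag{23}$$

The peak (12) is of order $b^{-3}$. Adding the optimal multiplicative noise therefore raises the SPA by a factor that grows at least linearly in $b$.

#### 3. Case of a fast input

**Result 2.** *Fix $T$, $g$, $\hat a=\kappa a/\omega_0$, $\hat b=\kappa b/\omega_0$ and $\epsilon=1/(\omega_0\tau)$, with $(\hat a,\hat b)\ne(0,0)$. Then*

$$\lim_{n\to\infty}\lim_{\omega_0\to\infty}\omega_0^4S=|F_\epsilon|^2,\qquad F_\epsilon=\int\frac{(1+i\epsilon)P(x)\,dx}{(\hat ax+\hat b)^2-1-i\epsilon}.\tag{24}$$

*For every $T$ and $g$, the other parameters can be chosen so that $S$ has at least two interior maxima against $b$, and likewise against $\tau$. The ratio of each peak to the dip between them can exceed any number below $e^{2\beta\Delta}$. For sufficiently low $T$, two interior maxima also occur against $a$.*

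*Proof.* Run the driven and undriven systems with the same initial state and noise. Write their difference as

$$(\delta x,\delta p,\delta z)=g\,(d_1/\omega_0^2,\ d_2/\omega_0,\ d_3/\omega_0).$$

With $s=\omega_0t$ and $\hat c=\hat ax+\hat b$, Eq. (2) gives

$$d_1'=d_2,\qquad d_2'=\hat cd_3+\sin s+O(\varrho/\omega_0)d_1,\qquad d_3'=-\epsilon d_3-\hat cd_2+O(\varrho/\omega_0)d_1.$$

Here $\varrho$ is summed over the two paths. The terms in $\hat c$ are antisymmetric, so $|d|\le C\exp(C\omega_0^{-1}\int\varrho\,ds)$ for $s\le2\pi n$. By Eq. (6) and Jensen's inequality, all moments of $d$ stay bounded as $\omega_0\to\infty$. Also $x(t)-x(0)=\omega_0^{-1}\int p\,ds\to0$. Hence $\omega_0^2\mu/g=\langle d_1\rangle$ converges to the solution with frozen $\hat c$ and no error terms, averaged over $P(x)$.

For the input $e^{-is}$, the frozen system has the periodic solution

$$(d_1,d_2,d_3)=\frac{(1+i\epsilon,\ \epsilon-i,\ -\hat c)}{\hat c^2-1-i\epsilon}\,e^{-is},$$

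which is bounded uniformly in $\hat c$. The transient of $(d_2,d_3)$ never grows in norm, and it decays exponentially if $\hat c\ne0$. Integration by parts bounds the Fourier coefficient of $d_1$ by $2\sup|d_2|$, uniformly in $n$ and $\hat c$. Dominated convergence gives Eq. (24).

For $\hat a>0$ and $\epsilon\to0$, partial fractions and the symmetry of $P$ give

$$F_0=\frac1{2\hat a}\left[J\Big(\frac{1-\hat b}{\hat a}\Big)+J\Big(\frac{1+\hat b}{\hat a}\Big)\right],\qquad J(y)=\mathrm{PV}\!\!\int\frac{P(x)\,dx}{x-y}+i\pi P(y).\tag{25}$$

The function $J$ is continuous and vanishes at infinity, and its real part vanishes at $y=0$. Therefore

$$|J(\pm1)|\ge\pi P(1)=e^{\beta\Delta}|J(0)|.$$

For large $y_0$, the values of $|J|$ at $y=-y_0,-1,0,1,y_0$ thus follow the pattern low, high, low, high, low. We produce this pattern in each scan.

- *Scan of $b$.* Take $(\hat a,\hat b)=(\alpha,1-\alpha y)$. Then $2\alpha F_0\to J(y)$ as $\alpha\to0$.
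- *Scan of $\tau$.* Replacing $\tau$ by $\tau/\nu^2$ maps $(\hat a,\hat b,\epsilon)=(\alpha,1,\epsilon)$ to $(\nu\alpha,\nu,\nu^2\epsilon)$. With $\nu=1-\alpha y$, we again have $2\alpha F_0\to J(y)$.
- *Scan of $a$.* Take $\hat b=2$ and let $T\to0$. At $\hat a=1$ and $3$ we have $\operatorname{Im}F_0\ge\pi P(1)/6\to\infty$. At $\hat a=1/2$, $2$ and $4$ the arguments of $J$ differ from $\pm1$, so $F_0$ stays bounded.

Each pattern consists of finitely many strict inequalities. They hold for $S$ itself if we choose, in order, $\alpha$ (or $T$) small, $\epsilon$ small, $n$ large and $\omega_0$ large. Continuity of $S$ gives the two maxima. ∎

The same argument gives SR for $\tau$ with either noise alone, at every $T$. For $a=0$, Eq. (24) has a resonance at $\hat b=1$ when $\epsilon$ is small. For $b=0$ we have $|F_0|=|yJ(y)|$ with $y=1/\hat a\propto\sqrt\tau$. This vanishes at $y=0$ and behaves as $1+\langle x^2\rangle_0/y^2$ for large $y$, so it has an interior maximum.

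#### 4. Case of a slow input

**Result 3.** *(a) Fix $T$, $\tau$, $n$ and a direction $(a_0,b_0)\ne(0,0)$. For sufficiently small $\omega_0$, and then sufficiently small $g$, the SPA along $(a,b)=\nu(a_0,b_0)$ attains its global maximum at some $0<\nu<\infty$.*

*(b) Fix $b>0$, $a\ne b$ and $0<\tau_1<\tau_2$. For sufficiently low $T$ there are $n$, $\omega_0$, $g$ and $\tau_3>\tau_2$ such that $S(\tau_1)<S(\tau_2)>S(\tau_3)$.*

Both parts use linear response [16]. Let $K(t)=\langle x(t)x(0)\rangle$ in equilibrium. With $s=\omega_0t$, Kubo's formula reads

$$\lim_{g\to0}\frac{T\mu}{g}=K(0)\sin s-\int_0^sK(s'/\omega_0)\cos(s-s')\,ds'.\tag{26}$$

*Proof of (a).* By the mean ergodic theorem, the time average of $K$ tends to $K_\infty$, the squared norm of the projection of $x$ on the invariant functions in $L^2(\rho_0)$. Taking $g\to0$ and then $\omega_0\to0$ in Eq. (26) gives $S\to\beta^2[K(0)-K_\infty]^2$.

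For $\nu>0$, the squared norm of an evolving function $\psi$ decreases at the rate $(2T/\tau)\langle(\partial_z\psi)^2\rangle_0$. An invariant $\psi$ therefore has $\partial_z\psi=0$. Then $L\psi=0$ forces $\partial_p\psi=\partial_x\psi=0$, and so $K_\infty=0$.

For $\nu=0$, the indicator of $\{x>0,\ p^2/2+V<0\}$ is conserved and is not orthogonal to $x$. Thus $0<K_\infty\le K(0)$, which is Mazur's argument [17].

It follows that $S(\nu=1)>S(\nu=0)$ for small $\omega_0$ and $g$. By Eqs. (10) and (23), $S\to0$ as $\nu\to\infty$. ∎

*Proof of (b).* Let $\Gamma=2\langle\delta(x)|p|\rangle_0$, which is exponentially small as $T\to0$. Let $\lambda$ be the positive root of the Grote-Hynes equation [10],

$$\lambda^2+\frac{\lambda\gamma_0b^2}{1+\lambda\tau}=1.\tag{27}$$

This root increases strictly with $\tau$. We show that $K(s/\Gamma)\to e^{-\lambda s}$ weakly as $T\to0$, by combining the reactive-flux formula [18] with a resolvent argument in the spirit of Ref. [19].

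For $q>0$, define the following function of the initial state of the undriven system:

$$v=q\Gamma\int_0^\infty e^{-q\Gamma t}\,\mathbb E[\operatorname{sgn}x(t)]\,dt,\qquad |v|\le1.$$

By stationarity, the derivative of $\langle\operatorname{sgn}x(0)\operatorname{sgn}x(t)\rangle$ is $-2\langle\delta(x(0))p(0)\operatorname{sgn}x(t)\rangle$. Its Laplace transform gives

$$1-\langle v\operatorname{sgn}x\rangle_0=\frac1q\,\frac{\langle\delta(x)\,p\,v\rangle_0}{\langle\delta(x)|p|\rangle_0}.\tag{28}$$

By the Markov property, the mean of $v$ along a path changes by only $o(1)$ over times $o(1/\Gamma)$.

*Near the minima.* The drift at $(\pm1,0,0)$ has the characteristic polynomial $(u^2+2)(u+1/\tau)+\kappa^2(b\pm a)^2u$. All its roots have negative real parts, because $b\pm a\ne0$. The drift is thus contracting in a small ball, in a suitable quadratic norm.

Start two paths in the ball of half that radius, with the same noise. Itô's formula for the squared norm shows that they stay in the ball until time $\sqrt\beta$ with probability tending to one. At that time they are $O(\sqrt T)$ from the minimum in probability. They are also $o(\sqrt T)$ apart, because the noise in Eq. (2) cancels in their difference.

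Near the minimum $v$ solves $(L-q\Gamma)v=\mp q\Gamma$. In the variables $(x\mp1,p,z)/\sqrt T$, the coefficients of $L$ converge smoothly. The noise field and its first two brackets with the drift span $\mathbb R^3$, also in the limit, since $c(\pm1)\ne0$. Under this spanning condition, Hörmander's interior estimates [20] bound the scaled gradient of $v$ on bounded sets, uniformly in $T$. Hence $v=v_\pm+o(1)$ on the two smaller balls, for some numbers $v_\pm$.

*Near the barrier.* This is a small-noise exit from a saddle (cf. Ref. [21]). The drift at the origin has the eigenvalue $\lambda$ and two eigenvalues with negative real parts. Put $\lambda'=\lambda\kappa b/(\lambda+1/\tau)$. Equation (27) is equivalent to

$$\lambda^2+\lambda'^2\left(1+\frac1{\lambda\tau}\right)=1.\tag{29}$$

The unstable coordinate is $y=x+\lambda p+\lambda'z$, and the unstable direction is $(1,\lambda,-\lambda')$. By Eq. (29), along this direction $y$ has the sign of $x$, and $E<0$ near the origin. For the linearized process started at $\sqrt T(0,Y,Z)$,

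$$\frac{e^{-\lambda t}y}{\sqrt T}\to y_\infty=\lambda Y+\lambda'Z+\lambda'\sqrt{2/\tau}\int_0^\infty e^{-\lambda t}\xi\,dt.$$

On bounded time intervals, the true path divided by $\sqrt T$ converges to the linearized one. At a large fixed time $t_2$ it therefore lies, with high probability, in a narrow cone around the unstable direction, with $|y|/\sqrt T$ as large as we wish and $\operatorname{sgn}y=\operatorname{sgn}y_\infty$. Also with high probability, the noise integrated from $t_2$ onward is bounded by $C\sqrt T(1+t-t_2)$, with $C$ independent of $t_2$.

Subtracting this integrated noise leaves an ordinary differential equation whose nonlinear and noise terms are small compared with $|y|$. So the cone is preserved, and $|y|$ grows at a rate of at least $\lambda/2$ until it reaches a small fixed value. This takes a time $O(\ln\beta)$, and at that point $E<0$. The noise-free motion obeys $\dot E=-z^2/\tau$ and cannot return to $x=0$. By LaSalle's principle it converges to the minimum on its own side, and the noisy path follows it into the smaller ball. Thus the path enters the ball selected by $\operatorname{sgn}y_\infty$, with probability tending to one.

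*Conclusion.* For standard Gaussian $Y$ and $Z$, Eq. (29) says that $y_\infty$ has unit variance. Hence $\langle Y\operatorname{sgn}y_\infty\rangle=\lambda\langle|Y|\rangle$. With $d=(v_+-v_-)/2$, Eq. (28) becomes $1-d=\lambda d/q+o(1)$, so $d\to q/(q+\lambda)$. Since $\langle(x-\operatorname{sgn}x)^2\rangle_0\to0$, the Laplace transform of the bounded function $K(s/\Gamma)$ tends to $1/(q+\lambda)$. This proves the weak convergence.

Choose $\omega_0=\Gamma$, which is independent of $\tau$. Equation (26) gives

$$\lim_{n\to\infty}\lim_{T\to0}\lim_{g\to0}T^2S=\frac{\lambda^2}{1+\lambda^2},\tag{30}$$

and this is larger at $\tau_2$ than at $\tau_1$.

At $\tau=\infty$ the particle is isolated. It then stays in one well forever, with probability tending to one as $T\to0$. So $K\to1$ uniformly in time, and $T^2S\to0$ by Eq. (26). Choosing, in order, $n$ large, $T$ small, $\tau_3$ large and $g$ small completes the proof. ∎

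## IV. Discussion

### A. Comparison with the simulations

The scans in Ref. [5] use $T=1/4$, $g=0.05$ and an input period of 10. Result 1 applies at these values. For strong noises it gives a peak at $b=a$ with a gain of $e^2\approx7.4$ over $b=0$, and a peak against $a$ at $a\approx0.88\,b$. Both limiting curves have a single maximum, in line with the observation of Ref. [5].

Result 2 shows that this single-peak structure is not a consequence of the FDR. Under a fast input the bath acts as a spring with local frequency $\kappa|ax+b|$, so the two wells come into resonance at different parameter values.

Our results have definite limits. They are asymptotic, with no explicit thresholds, and $S$ itself is small in the regime of Result 1. They do not locate the maxima seen in Ref. [5] at $a,b\lesssim1$. Those simulations start from $x=1$, $p=0$ and discard a transient, whereas we start from equilibrium. We have not shown that the strong-noise limit commutes with $n\to\infty$, although Eqs. (11) and (12) are the same for every $n$.

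### B. Comparison with local and two-state approximations

A local overdamped treatment of strong noise would make the response proportional to the mean mobility, $\gamma_0^{-1}\int P(x)(ax+b)^{-2}dx$. For $a=0$ this is consistent with Eq. (23). For every $a>0$ the integral diverges at $x_*$, and Eq. (10) replaces it. Vanishing friction has been studied for Markovian equations in the small-mass limit [22], but those works do not treat memory or the SPA.

Equation (30) agrees with the two-state formula evaluated at the Grote-Hynes rate. That rate is known [10], and rigorously so for $a=0$ [12]. Result 3(b) derives it for the nonlinear coupling and shows that the turnover in $\tau$ [11] produces a maximum of the SPA. Results 1 and 2 have no two-state counterpart, since they do not require a high barrier.

## V. Concluding remarks

For the bistable generalized CL model, started in equilibrium and observed over finitely many periods, we have proved the following.

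(i) For strong noises $S\propto a^{-3}P(b/a)^2$, so a scan of $b$ traces the square of the stationary PDF. SR for $a$ and $b$ occurs at every $T$, $\tau$, $\omega_0$ and $g$, with peak positions given by Eqs. (11) and (12).

(ii) Two peaks are compatible with the FDR. For a fast input they occur against $b$ and $\tau$ at every temperature, and against $a$ at low temperature.

(iii) For a slow, weak input, SR occurs along every ray in the $a$-$b$ plane at every temperature. At low temperature it also occurs for $\tau$, whenever $b>0$ and $a\ne b$.

It remains open to determine the lowest input frequency at which two peaks appear.
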